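\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\wt}{\widetilde}
\newcommand{\diamd}{\;$\blacklozenge$}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}

\title{Skein exact triangles for singular instanton\\ $\cS$-complexes without obstructed gluing}
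\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daemi and Scaduto proved that the singular instanton $\cS$-complexes of links with non-zero determinant satisfy unoriented skein exact triangles, in which one term may have to be suspended. Their proof rests on a theory of cobordism maps in the presence of obstructed reducible instantons. We prove the same theorem using only unobstructed gluing. The obstructed reducibles interfere with the pentagon argument of Kronheimer and Mrowka in just one of the two mod $2$ gradings, and that grading is handled by an Euler characteristic. Along the way, Herald's signed count of traceless representations is extended from knots to links with non-zero determinant in any integer homology $3$-sphere.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Equivariant singular instanton Floer theory was introduced by Daemi and Scaduto \cite{DS1} on foundations laid by Kronheimer and Mrowka \cite{KM1,KM2}. It assigns to a based link with non-zero determinant a chain complex with a circle symmetry, called an $\cS$-complex. The main theorem of \cite{DS3} provides unoriented skein exact triangles for these complexes. The proof given there, which is the only earlier one we know of, requires extending the theory to cobordisms that carry obstructed reducible instantons. This article shows that the theorem can be proved without that extension.

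\subsection{The exact triangles}

Let $Y$ be an oriented integer homology $3$-sphere. Links $L,L',L''\subset Y$ form an \emph{unoriented skein triple} if they agree outside a ball, and inside it are a crossing and its two resolutions, in the cyclic order of \cite[Figure 1]{DS3}. They share a basepoint $p$ outside the ball. Writing $|L|$ for the number of components, we may permute the links cyclically so that $|L|=|L'|+1=|L''|+1$. Set
\[
\epsilon(L,L')=\sigma(L)-\sigma(L'),\qquad \epsilon(L'',L)=\sigma(L'')-\sigma(L),
\]
where each difference of signatures uses orientations that agree outside the ball. Put $\delta=\frac12(\epsilon(L,L')-\epsilon(L'',L))$. The suspensions $\Sigma^{\pm1}$ and the notion of an exact triangle are recalled in Section~\ref{sec:alg}.

\begin{theorem}[{\cite[Theorem 1.11]{DS3}}]\label{thm:main}
Let $L,L',L''\subset Y$ be such a triple, with all three determinants non-zero. Let $\wt C,\wt C',\wt C''$ be their $\cS$-complexes over any commutative ring. Then one of the following cases holds, and there is an exact triangle of $\cS$-complexes as shown.
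\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|l}
\text{\rm Case}&\delta&\epsilon(L,L')&\epsilon(L'',L)&\text{\rm Exact triangle}\\ \hline
\text{\rm I}&0&+1&+1&\wt C\to \wt C'\to \wt C''\to \wt C\\
\text{\rm II}&-1&-1&+1&\wt C\to \Sigma\wt C'\to \wt C''\to \wt C\\
\text{\rm III}&+1&+1&-1&\wt C\to \wt C'\to \Sigma^{-1}\wt C''\to \wt C
\end{array}
\]
In each triangle the middle arrow has odd degree and the other two have even degree.
\end{theorem}

\subsection{Parity and Euler characteristics}

Exactly one of the three saddle cobordisms between the links has a positive definite double branched cover. The other two induce morphisms by the unobstructed theory, and their composite is null-homotopic. In Case II we extend these data over a suspension, by algebra alone. The rest of the triangle can then be read off from a contraction of the resulting total complex, and a contraction exists as soon as the reducible and irreducible parts of that complex are acyclic.

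The reducible part is explicit. For the irreducible part we run the pentagon argument of \cite{KM2}. In Case I, an index count shows that reducibles never enter it. In Case II an obstructed reducible does enter, \emph{but only for generators of odd degree}. We make no attempt to analyze it. The homology over any field is still concentrated in odd degree, so it vanishes if its Euler characteristic does.

The same observation computes that Euler characteristic. Homology concentrated in one parity gives an inequality, and the mirror image gives the opposite inequality. Induction on the number of components, starting from Herald's theorem for knots \cite{Her}, yields the following. Here $C(Y,L)$ is the irreducible complex, $\lambda(Y)$ is the Casson invariant, and $\cQ(L)$ is the set of \emph{quasi-orientations} of $L$, that is, orientations up to overall reversal.

\begin{theorem}\label{thm:euler}
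For every link $L\subset Y$ with non-zero determinant,
\[
\chi\big(C(Y,L)\big)=\sum_{\fo\in\cQ(L)}\Big(4\lambda(Y)+\tfrac12\,\sigma(Y,L,\fo)\Big).
\]
\end{theorem}

For $Y=S^3$ this is deduced in \cite[\S8.1]{DS3} from the exact triangles; compare also \cite{LS}. A formula for general $Y$ is proposed in \cite[\S8.1]{DS3}, with Casson term $4\lambda(Y)$. Theorem~\ref{thm:euler} shows that this term has to be counted once for each quasi-orientation.

\subsection{Concluding remarks}

The proof uses the standard compactness and unobstructed gluing theory of singular instantons, the cobordism maps of \cite{DS1}, and the local models of \cite{KM2}. All of these are also used in \cite{DS3}. Our one additional input is Herald's theorem. In exchange, we need none of the obstruction sections or modified moduli spaces of \cite[\S4]{DS3}, no morphisms of negative height, and neither of the auxiliary maps $s$ and $\nu$. Of the six equivariant maps in a triangle, only three require gauge theory. We do not recover the maps that \cite{DS3} associates to general obstructed cobordisms, and we do not compare our arrows with the ones defined there.

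From \cite{DS3} we quote only definitions, but several ideas come from that paper and are reproved here. Suspension is introduced there, inspired by \cite{DME}. Lemma~\ref{lem:extend} is a variant of the factorization of morphisms of positive height in \cite[\S2.4]{DS3}. Lemmas~\ref{lem:signature} and \ref{lem:tau}, and the reduction of Case III to Case II, appear in some form in \cite[\S5]{DS3}. Lemma~\ref{lem:detect} combines the triangle detection lemma \cite[Lemma 4.2]{OS}, \cite[Lemma 3.7]{Sei} with the idea of \cite[Lemma 6.29]{DS1}. Index counts are used to keep reducibles out of exact triangles in \cite{Sca,GSZ,DLME}, among other places. The parity argument, and its use to determine the Euler characteristic, appear to be new.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:alg} contains the algebra. Section~\ref{sec:gauge} states the gauge-theoretic input and proves the index estimates. Theorems~\ref{thm:main} and \ref{thm:euler} are proved in Section~\ref{sec:proof}.

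\section{Algebraic preliminaries}\label{sec:alg}

All complexes are $\Z/2$-graded, finitely generated and free over $\Z$, and all maps are homogeneous. The case of other coefficient rings follows by base change. We write $\varepsilon$ for the map that multiplies elements of degree $j$ by $(-1)^j$.

\subsection{\texorpdfstring{$\cS$}{S}-complexes}

An \emph{$\cS$-complex} is a complex $\wt C=C\oplus\chi C\oplus\sfR$ with the following structure. The odd map $\chi$ identifies the first summand with the second and kills the other two, and the differential $\wt d$ anticommutes with $\chi$. A \emph{morphism} $\wt\lambda$, of either parity, commutes with $\wt d$ and $\chi$. A \emph{homotopy} $\wt K$ anticommutes with $\chi$. Thus
\[
\wt d=\begin{bmatrix} d&0&0\\ v&-d&\delta_2\\ \delta_1&0&r\end{bmatrix},\qquad
\wt\lambda=\begin{bmatrix}\lambda&0&0\\ \mu&\lambda&\Delta_2\\ \Delta_1&0&\rho\end{bmatrix},\qquad
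\wt K=\begin{bmatrix}K&0&0\\ \ast&-K&M_2\\ M_1&0&J\end{bmatrix}.
\]
The \emph{irreducible} and \emph{reducible} complexes are $(C,d)=\wt C/\ker\chi$ and $(\sfR,r)=\ker\chi/\im\chi$. The linear dual $\wt C^\dagger$ is again an $\cS$-complex.

\subsection{Exact triangles}

Let $A_i$, $i\in\Z/3$, be complexes, with all differentials written $d$. Given maps $f_i:A_i\to A_{i+1}$, $K_i:A_i\to A_{i+2}$ and $Q_i:A_i\to A_i$, put
\begin{equation}\label{eq:abc}
\begin{aligned}
a_i&=df_i-f_id,\\
b_i&=dK_i+K_id+f_{i+1}f_i,\\
c_i&=dQ_i-Q_id+f_{i+2}K_i-K_{i+1}f_i.
\end{aligned}
\end{equation}

\begin{definition}[{\cite[\S2.7]{DS3}}]
Suppose the $A_i$ are $\cS$-complexes, the $f_i$ and $Q_i$ commute with $\chi$, and the $K_i$ anticommute with $\chi$. These data form an \emph{exact triangle} if $a_i=b_i=0$ and $c_i$ is an isomorphism for every $i$, and exactly one of the $f_i$ is odd.\diamd
\end{definition}

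We call $(f_0,f_1,K_0)$ a \emph{null sequence} if $a_0=a_1=b_0=0$. Its \emph{total complex} is $A_0\oplus A_1\oplus A_2$ with the differential $D$ below. The summand $A_2$ keeps its grading, and the other two are shifted so that $D$ is odd. The remaining maps fit into a second matrix $g$:
\begin{equation}\label{eq:Dg}
D=\begin{bmatrix} d&0&0\\ f_0&-d&0\\ K_0&f_1&d\end{bmatrix},\qquad
g=\begin{bmatrix} Q_0&K_1&-f_2\\ \ast&-Q_1&K_2\\ \ast&\ast&Q_2\end{bmatrix}.
\end{equation}
Whatever the starred entries of $g$ are, multiplication gives
\begin{equation}\label{eq:comm}
Dg-gD=\begin{bmatrix} c_0&b_1&-a_2\\ \ast&c_1&-b_2\\ \ast&\ast&c_2\end{bmatrix}.
\end{equation}

In a null sequence of $\cS$-complexes we require $f_0,f_1$ to be morphisms and $K_0$ to be a homotopy. The total complex is then an $\cS$-complex for the operator $\operatorname{diag}(\chi,-\chi,\chi)$. Its irreducible and reducible complexes are the total complexes formed from the irreducible and reducible components of the maps.

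\begin{lemma}\label{lem:detect}
Consider a null sequence of $\cS$-complexes in which $f_0,f_1$ are not both odd. If the irreducible and reducible complexes of its total complex are acyclic, then it extends to an exact triangle.
\end{lemma}

\begin{proof}
An acyclic complex of free abelian groups is contractible. Let $k$ and $j$ be contractions of the irreducible and reducible complexes, and let $h_0=\operatorname{diag}(k,-k,j)$, which anticommutes with $\chi$. The map $U=Dh_0+h_0D$ commutes with $D$ and $\chi$. It induces the identity on $\im\chi$, on $\ker\chi/\im\chi$ and on the quotient by $\ker\chi$, so it is invertible. Hence $h=U^{-1}h_0$ anticommutes with $\chi$ and satisfies $Dh+hD=1$.

The odd map $g=h\varepsilon$ commutes with $\chi$, and $Dg-gD=\varepsilon$. Define $f_2,K_1,K_2$ and the $Q_i$ from the entries of $g$ as in \eqref{eq:Dg}. They commute or anticommute with $\chi$ as required. By \eqref{eq:comm}, $a_2=b_1=b_2=0$ and each $c_i$ is an isomorphism. Finally, the $f_i$ are all odd in the total grading, so the sum of their degrees is odd.
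\end{proof}

The identity \eqref{eq:comm} can also be used one parity at a time.

\begin{lemma}\label{lem:parity}
Let $Z$ be the total complex of a null sequence of ordinary complexes, and fix $q\in\Z/2$. Suppose $f_2,K_1,K_2,Q_i$ and $P_i:A_i\to A_i$ are odd in the grading of $Z$. Suppose that on elements of degree $q$ in $Z$,
\[
a_2=b_1=b_2=0,\qquad c_i=\pm(1+dP_i+P_id),
\]
where the sign may depend on $i$. Then $H_q(Z\otimes\F)=0$ for every field $\F$.
\end{lemma}

\begin{proof}
We have $d(P_i\varepsilon)-(P_i\varepsilon)d=(dP_i+P_id)\varepsilon$. After adding $\pm P_i\varepsilon$ to $Q_i$, we may therefore assume $c_i=\pm1$ in degree $q$. Form $g$ with starred entries zero. By \eqref{eq:comm}, the even map $Dg-gD$ is triangular and invertible in degree $q$. It sends cycles to boundaries. Over $\F$, the space of degree $q$ cycles thus injects into its subspace of boundaries, and the two coincide because they are finite dimensional.
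\end{proof}

\subsection{Suspension complexes}

Let $\wt C$ be an $\cS$-complex with $\sfR$ in even degree, so that $r=0$ and $\delta_1\delta_2=0$. Its \emph{suspension} is obtained by adjoining an odd copy $u\sfR$ and an even copy $w\sfR$ of $\sfR$:
\[
\Sigma\wt C=\wt C\oplus u\sfR\oplus w\sfR,\qquad
\begin{aligned}
\chi(u\theta)&=\theta,&\quad \wt d(u\theta)&=w\theta-\delta_2\theta,\\
\chi(w\theta)&=0,&\quad \wt d(w\theta)&=\chi v\delta_2\theta.
\end{aligned}
\]
Here $\delta_2\theta$ is regarded as an element of the first summand $C$. Listing the summands in the order $C,u\sfR,\chi C,\sfR,w\sfR$ recovers the matrix that defines $\Sigma\wt C$ in \cite[\S2.3]{DS3}. The irreducible complex is $C\oplus u\sfR$, the reducible complex is $w\sfR$, and the $\delta_1$-map is $x+u\theta\mapsto w\theta$. By definition $\Sigma^{-1}\wt C=(\Sigma\wt C^\dagger)^\dagger$.

\begin{lemma}\label{lem:extend}
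Let $(\wt\lambda_0,\wt\lambda_1,\wt K)$ be a null sequence $\wt C_0\to\wt C_1\to\wt C_2$, with each $\sfR_i$ in even degree. Suppose $\wt\lambda_0$ is odd, $\wt\lambda_1$ is even, and $J=0$. Then it extends to a null sequence $\Sigma\wt C_0\to\wt C_1\to\wt C_2$. The extension of $\wt\lambda_0$ has reducible component zero. The extension of $\wt K$ has reducible component $w\theta\mapsto\tau\theta$, where
\[
\tau=\delta_1M_2+M_1\delta_2-\Delta_1\Delta_2:\sfR_0\to\sfR_2.
\]
In the last term, $\Delta_2$ belongs to $\wt\lambda_0$ and $\Delta_1$ to $\wt\lambda_1$.
\end{lemma}

\begin{proof}
By parity $\rho_0=0$. So $\wt\lambda_0\theta=\chi\Delta_2\theta$ and $\wt K\theta=\chi M_2\theta$ for $\theta\in\sfR_0$. Define
\begin{align*}
\wt\lambda_0(u\theta)&=\Delta_2\theta,&
\wt\lambda_0(w\theta)&=\wt d\Delta_2\theta+\wt\lambda_0\delta_2\theta,\\
\wt K(u\theta)&=-M_2\theta,&
\wt K(w\theta)&=\wt dM_2\theta+\wt K\delta_2\theta-\wt\lambda_1\Delta_2\theta.
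\end{align*}
We need the vanishing of
\[
\wt d\wt\lambda_0-\wt\lambda_0\wt d,\qquad \chi\wt\lambda_0-\wt\lambda_0\chi,\qquad
\wt d\wt K+\wt K\wt d+\wt\lambda_1\wt\lambda_0,\qquad \chi\wt K+\wt K\chi.
\]
All four vanish on $\wt C_0$, and on $u\theta$ by construction. Each commutes with $\wt d$ up to sign once the earlier ones are known to vanish. So each also vanishes on $w\theta=\wt d(u\theta)+\delta_2\theta$. The reducible component of $\wt\lambda_0$ is zero by parity, and that of $\wt K$ is read off from the formula for $\wt K(w\theta)$.
\end{proof}

\section{Instantons on saddle cobordisms}\label{sec:gauge}

We assume familiarity with \cite[\S\S2--3]{DS1}. The singular bundle data are always trivial, and indices are computed with exponential decay on the ends. Links in $Y$ have non-zero determinant, so their double branched covers are rational homology spheres.

\subsection{The \texorpdfstring{$\cS$}{S}-complex of a link}

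We recall the definition of $\wt C(Y,L)$ from \cite[\S\S3.1--3.2]{DS3}; it extends that of \cite{DS1}. The reducible flat connections correspond to the elements of $\cQ(L)$. They are non-degenerate, have stabilizer $S^1$, and form a basis of $\sfR$, which lies in even degree. The irreducible critical points $\alpha$ of a small generic perturbation of the Chern--Simons functional form a basis of $C=C(Y,L)$. The degree $|\alpha|\in\Z/2$ is the index of a path from $\alpha$ to a reducible. The maps $d,\delta_1,\delta_2$ count isolated trajectories, and $v$ is defined using holonomy along $\R\times\{p\}$.

Reversing the orientation of $Y$ reverses trajectories. This identifies $\wt C(-Y,L)$ with $\wt C(Y,L)^\dagger$, and changes the parity of each irreducible generator \cite[\S4.4]{DS1}. The Euler characteristic for knots is due to Herald, who generalized a result of Lin \cite{Lin}.

\begin{theorem}[{\cite{Her}; see \cite[Theorem 1.3]{DS1}}]\label{thm:herald}
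If $L\subset Y$ is a knot, then $\chi(C(Y,L))=4\lambda(Y)+\frac12\sigma(Y,L)$.
\end{theorem}

\subsection{Cobordisms and families of metrics}

Write the skein triple as $L_i$, $i\in\Z/3$, in its cyclic order. Let $S_i:L_i\to L_{i+1}$ be the saddle cobordism in $I\times Y$, and $\overline S_i$ its reverse. Put $T_i=S_{i+1}\circ S_i$ and $V_i=S_{i+2}\circ T_i$. We use the following facts from \cite[\S\S2.7, 7.2, 7.3]{KM2}. They concern only the region swept out by the skein ball, and do not depend on the admissibility assumption made in that paper. We write $U_n$ for the unlink with $n$ components.

\begin{itemize}
\item[(K1)] The surface $T_i$ is the connected sum, along a hypersurface $(S^3,U_1)$, of $\overline S_{i+2}$ and a standard $\R\mathbf P^2\subset S^4$ of self-intersection $+2$. The punctured summand $(B^4,F_1)$ carries exactly one instanton of index $0$, and it is regular. There is an interval of metrics on $T_i$, starting at a metric broken along $(Y,L_{i+1})$ and ending at one broken along $(S^3,U_1)$.

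\item[(K2)] There is a hypersurface $(S^3,U_2)$ in $V_i$ bounding a pair $(B^4,F_2)$ that contains both copies of $(B^4,F_1)$. Here $F_2$ is a twice-punctured $\R\mathbf P^2$ of self-intersection $+2$. Replacing $F_2$ by two standard disks turns $V_i$ into $I\times L_i$. There is a pentagon of metrics on $V_i$, whose edges are broken along $(Y,L_{i+1})$, $(Y,L_{i+2})$, the two copies of $(S^3,U_1)$, and $(S^3,U_2)$. The first two edges are given by the intervals in (K1). On the last edge the metric varies only on $B^4$.

\item[(K3)] The flat connections on $(S^3,U_2)$ form a closed interval, whose endpoints are the reducible ones. Each extends to a unique flat connection on the complement of the two disks. Over the last edge of the pentagon, the instantons on $(B^4,F_2)$ of energy $\kappa=1/8$ form a $1$-manifold. The map sending such an instanton to its limit is proper and of degree $\pm1$ over the interior of the interval.
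\end{itemize}

As usual, perturbations are small and compatible with the faces of these families. They leave the reducible solutions unchanged and make the irreducible ones regular over each face. The Chern--Simons functionals of the hypersurfaces $(S^3,U_n)$ are not perturbed.

The double branched cover $X_i$ of $S_i$ is a $2$-handle cobordism between rational homology spheres. Thus $b_1(X_i)=0$ and $\sigma(X_i)=\pm1$. We call $S_i$ \emph{positive} or \emph{negative} according to this sign.

\begin{lemma}\label{lem:signature}
Exactly one saddle is positive. It is $L'\to L''$ in Case {\rm I}, $L\to L'$ in Case {\rm II}, and $L''\to L$ in Case {\rm III}. No other case occurs.
\end{lemma}

\begin{proof}
By (K1), $X_1\circ X_0\cong\overline X_2\#\overline{\mathbf{CP}}{}^2$, so the three signatures add up to $-1$. The saddles $L\to L'$ and $L''\to L$ are orientable. By the description of link signatures through branched covers \cite[Theorem 3.1]{KT}, which is valid in any homology sphere, their covers have signatures $-\epsilon(L,L')$ and $-\epsilon(L'',L)$.
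\end{proof}

The saddle $L'\to L''$ is non-orientable, as are all $T_i$ and $V_i$. Each quasi-orientation of $L'$ or $L''$ extends uniquely over the saddle joining it to $L$, and each quasi-orientation of $L$ arises exactly once in this way. So we may write
\begin{equation}\label{eq:Q}
\cQ(L)=\cQ(L')\sqcup\cQ(L'').
\end{equation}

\subsection{Index computations}

Let $F\subset I\times Y$ be a composite of saddles and reversed saddles, with double branched cover $X$. A reducible connection co-orients $F$, so there are none if $F$ is non-orientable. If $F$ is orientable, every reducible instanton is flat, since $H^2(I\times Y;\R)=0$. The first homology of the complement is freely generated by meridians, so these instantons correspond to the quasi-orientations of $F$.

The adjoint bundle of such an instanton $\Theta$ is the sum of a trivial real line bundle and two copies of the line bundle defining $X$. Its deformation complex therefore has $H^0=\R$, $H^1=0$ and $H^+=H^+(X)^{\oplus2}$; see \cite[\S2.7]{DS1}. Hence
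\begin{equation}\label{eq:redindex}
\ind\Theta=-1-2b^+(X),
\end{equation}
and $\Theta$ is regular when $b^+(X)=0$. Removing a ball that meets $F$ in a standard disk changes none of this.

\begin{lemma}\label{lem:degree}
Let $A$ be a connection with limits $\alpha,\beta$ on a composite of saddles, $t$ of which are non-orientable. Let $h^0(\alpha)$ be the dimension of the stabilizer of $\alpha$. Then
\[
\ind A+h^0(\alpha)\equiv|\alpha|-|\beta|+t\pmod 2.
\]
\end{lemma}

\begin{proof}
By additivity of the index, $\ind A+h^0(\alpha)-|\alpha|+|\beta|$ modulo $2$ depends only on the cobordism, and is additive under composition. By \eqref{eq:redindex} it vanishes for an orientable saddle or its reverse. Gluing in the instanton of (K1) raises the index by $1$, the dimension of the stabilizer on $(S^3,U_1)$. So the sum of the values for the three saddles is odd.
\end{proof}

For $1\le k\le3$, let $\cM^k(\alpha,\beta)_e$ be the space of irreducible instantons of index $e-k+1$, with limits $\alpha$ and $\beta$, on a composite of $k$ consecutive saddles. It is parametrized by the interior of the family of metrics, which is a point, the interval or the pentagon. Let $\cM^0(\alpha,\beta)_e$ be the space of non-constant trajectories of index $e+1$ modulo translation. Each of these spaces is a manifold of dimension $e$.

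A sequence in $\cM^k(\alpha,\beta)_e$ has a subsequence converging, away from finitely many bubbles, to a broken instanton. We call its breaks along the hypersurfaces $(Y,L_j)$ \emph{necks}, and the parts into which they divide it \emph{blocks}. A block may be broken further along $(S^3,U_1)$ or $(S^3,U_2)$. Its \emph{outer piece} is the piece that contains the two ends modelled on $Y$, and the block is called \emph{reducible} if this piece is. For a block $A$ spanning $k'$ saddles, set
\[
e(A)=\ind A+k'-1,
\]
where $\ind A$ is the index after its pieces are glued together. A reducible neck contributes $1$ to the index, and a bubble contributes at least $4$. If the limit has $b$ bubbles and $n$ necks, of which $n_0$ are reducible, we obtain
\begin{equation}\label{eq:count}
e\ \ge\ \sum_A e(A)+n+n_0+4b.
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $A$ be a block.
\begin{itemize}
\item[\rm(i)] If $A$ is irreducible, then $e(A)\ge0$. Moreover $e(A)\ge1$ if $A$ is broken along $(S^3,U_2)$, and $e(A)\ge2$ if it is broken only along $(S^3,U_1)$.
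\item[\rm(ii)] If $A$ is reducible, then $e(A)\ge-1$, unless $A$ is a flat connection on an orientable positive saddle. In that case $e(A)=-3$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $A$ is unbroken. Then (i) follows from regularity. If $A$ is reducible, it lives on a single orientable saddle, and \eqref{eq:redindex} gives (ii).

Suppose $A$ is broken only along $(S^3,U_1)$, and let $A_0$ be its outer piece. Solutions on $(B^4,F_1)$ are irreducible and have index at least $0$. Hence
\begin{equation}\label{eq:U1}
e(A)\ge \ind A_0+k'.
\end{equation}
If $A_0$ is irreducible, it is regular in a family of dimension $k'-2$, so $e(A)\ge2$. Otherwise note that the surface of $A_0$, with a disk filled in, is a reversed saddle or the composite of a saddle and its reverse. So $b^+\le1$ and $\ind A_0\ge-3$, which gives $e(A)\ge-1$.

Suppose $A$ is broken along $(S^3,U_2)$, and let $\kappa$ be the energy of everything but the outer piece. A meridian has order at most two in $\pi_1(B^4\setminus F_2)$, because of the summand $\R\mathbf P^2$, while traceless elements of $SU(2)$ have order four. So $(B^4,F_2)$ has no flat connection, and $\kappa>0$. Cap off the outer piece with the flat connection on the two disks, to get a connection $\widehat A$ on $I\times(Y,L_i)$. A surface $F$ enters the index formula \cite[Lemma 2.11]{KM2} through $8\kappa+\chi(F)+\frac12F\cdot F$. This is $8\kappa$ for $F_2$, and $2$ for the disks. By excision,
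\begin{equation}\label{eq:U2}
e(A)=\ind\widehat A+8\kappa\ge\ind\widehat A+1.
\end{equation}
If the outer piece is irreducible, then $\ind\widehat A\ge0$ by regularity. If it is reducible, then $\widehat A$ is flat and has index $-1$.
\end{proof}

\begin{prop}\label{prop:ends}
Let $\alpha$ and $\beta$ be irreducible. Then $\cM^k(\alpha,\beta)_0$ is finite. A divergent sequence in $\cM^k(\alpha,\beta)_1$ has a subsequence whose limit has no bubbles and is one of the following:
\begin{itemize}
\item[\rm(a)] two irreducible blocks with $e=0$, joined at an irreducible neck;
\item[\rm(b)] one irreducible block with $e=1$, broken along $(S^3,U_2)$;
\item[\rm(c)] three blocks, where the middle one is a flat reducible on an orientable positive saddle and the other two have $e=0$.
\end{itemize}
\end{prop}

\begin{proof}
Consider a limit of a sequence in $\cM^k(\alpha,\beta)_e$ with $e\le1$, and suppose it has $s$ reducible blocks. If $s=0$, the claims follow from \eqref{eq:count} and Lemma~\ref{lem:blocks}(i).

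Suppose $s\ge1$. Both limits of a reducible block are reducible, so $n\ge n_0\ge s+1$. Let $s_+$ be the number of blocks with $e(A)=-3$. Since $k\le3$, Lemma~\ref{lem:signature} gives $s_+\le1$. By \eqref{eq:count} and Lemma~\ref{lem:blocks},
\[
1\ \ge\ e\ \ge\ (-s-2s_+)+2(s+1)\ =\ s+2-2s_+.
\]
This forces $e=s=s_+=1$ and equality throughout, which is (c).
\end{proof}

Limits of type (c) are the ones that would call for obstructed gluing. We will never count them.

\subsection{Unobstructed cobordism maps}

Orient the moduli spaces as in \cite[\S2.9]{DS1} and \cite[\S3.6]{KM2}, using composite orientation data on composite cobordisms. Let $m_k$ denote the signed count of $\cM^k(\alpha,\beta)_0$. In $\cM^k(\alpha,\beta)_1$, the ends that break at a single irreducible neck contribute
\begin{equation}\label{eq:signs}
\begin{array}{ll}
m_0m_1-m_1m_0&(k=1),\\
m_0m_2+m_1m_1+m_2m_0&(k=2),\\
m_0m_3+m_1m_2-m_2m_1-m_3m_0&(k=3).
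\end{array}
\end{equation}
The signs are boundary orientations, and are the same whether or not $\alpha$ and $\beta$ are reducible. In these terms, $d$, $\delta_1$ and $-\delta_2$ are the components of $m_0$.

Call $S_i$ or $T_i$ \emph{unobstructed} if its reducible instantons, if there are any, are regular of index $-1$. The construction of \cite[\S3]{DS1} gives the following.

\begin{itemize}
\item[(U1)] An unobstructed cobordism with a generic metric defines a morphism $\wt\lambda$. The components $\lambda,\Delta_1,\Delta_2$ count irreducible instantons of index $0$, and $\rho$ counts each reducible with a sign $\pm1$. The component $\mu$ is defined by cutting down the index $1$ moduli spaces between irreducibles by the holonomy along $\R\times\{p\}$. When such a space is closed, the result is the degree of the holonomy map to $S^1$.

\item[(U2)] Suppose $S_0$ and $S_1$ are unobstructed, with morphisms $\wt\lambda_0$ and $\wt\lambda_1$. The path of metrics on $T_0$ from the one broken along $(Y,L_1)$ to a generic metric $\gamma$ defines a homotopy with
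\[
\wt d\wt K+\wt K\wt d=\wt\lambda_{T_0,\gamma}-\wt\lambda_1\wt\lambda_0.
\]
Here $K$, $M_1$ and $-M_2$ count isolated instantons over the path, and $J=0$.
\end{itemize}

In \cite{DS1} the links are knots and the surfaces are orientable. A non-orientable surface only removes the reducible terms; see \cite[\S6]{DS2}. For links, the same gluing is carried out at each reducible separately. The only new kind of limit contains an irreducible block between two reducible critical points. By \eqref{eq:count}, this requires dimension at least $4$ if both $\alpha$ and $\beta$ are irreducible, and at least $2$ if one of them is. The proofs of (U1) and (U2) use only dimensions up to $2$ and $1$, respectively, so they are unaffected.

\section{Proof of the exact triangles}\label{sec:proof}

\subsection{Setup}

Label the links so that $S_2$ is the positive saddle. By Lemma~\ref{lem:signature},
\[
(L_0,L_1,L_2)=(L'',L,L')\ \text{ in Case I},\qquad (L_0,L_1,L_2)=(L',L'',L)\ \text{ in Case II}.
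\]
Write $\wt C_i=\wt C(Y,L_i)$. By \eqref{eq:redindex}, the saddles $S_0$ and $S_1$ are unobstructed, and so give morphisms $\wt\lambda_0$ and $\wt\lambda_1$. By Lemma~\ref{lem:degree}, the morphism of an orientable saddle is even and that of the non-orientable saddle is odd.

\begin{prop}\label{prop:null}
There is a null sequence $(\wt\lambda_0,\wt\lambda_1,\wt K)$ in which $J=0$, and $K$, $M_1$, $-M_2$ are the counts $m_2$ on $T_0$.
\end{prop}

\begin{proof}
Consider a sequence in $\cM^2(\alpha,\beta)_e$, with $\alpha$ or $\beta$ irreducible, whose metrics tend to the one broken along $(S^3,U_1)$. Its limit consists of trajectories and one block $A$ broken along this hypersurface. The outer piece of $A$ lives on $\overline S_2$, whose cover is negative definite. If $A$ is reducible, then $e(A)\ge1$ by \eqref{eq:redindex} and \eqref{eq:U1}, and there is a reducible neck, so $e\ge3$. Otherwise $e\ge e(A)\ge2$. In that case $e=2$ only if $A$ is the whole limit and its outer piece has index $0$.

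Now take $\gamma$ close to this end of the interval. From $\gamma$ onward there are no solutions of index at most $0$ with an irreducible limit. So the components $\lambda,\Delta_1,\Delta_2$ of $\wt\lambda_{T_0,\gamma}$ vanish, and the counts in (U2) equal the counts over the whole interval. Also $\rho=0$, since $T_0$ is non-orientable.

The index $1$ moduli spaces between irreducibles for $\gamma$ are closed. On the outer piece, their elements are close to one of finitely many isolated solutions. The line $\R\times\{p\}$ lies in the outer piece, so the holonomy takes values near a finite subset of $S^1$ and has degree zero. Thus $\mu=0$. We conclude that $\wt\lambda_{T_0,\gamma}=0$, and (U2) gives the result.
\end{proof}

Let $Z=C_0\oplus C_1\oplus C_2$ be the irreducible complex of the total complex of this null sequence.

\begin{prop}\label{prop:vanish}
Fix $q\in\Z/2$. Suppose no limit of type {\rm(c)} starts at a generator $\alpha$ of degree $q$ in $Z$. Then $H_q(Z\otimes\F)=0$ for every field $\F$.
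\end{prop}

\begin{proof}
Define $f_i,K_i,Q_i$ to be the counts $m_1,m_2,m_3$ between irreducibles on $S_i,T_i,V_i$. By Proposition~\ref{prop:ends} these are finite for generators of \emph{both} parities. The maps $f_0,f_1,K_0$ are the ones in the differential of $Z$, and by Lemma~\ref{lem:degree} the others are also odd in the grading of $Z$.

Let $\alpha$ have degree $q$, and let $\beta$ be irreducible. The ends of $\cM^k(\alpha,\beta)_1$ are then of types (a) and (b) only, and all the pieces involved are regular. Compare \eqref{eq:signs} with \eqref{eq:abc}. For $k=1,2$ we get $a_i\alpha=b_i\alpha=0$. For $k=3$ we find that $-\langle c_i\alpha,\beta\rangle$ is the count of ends of type (b).

These ends are counted as in \cite[\S7.3]{KM2}. By \eqref{eq:U2}, such an end has $\kappa=1/8$ and $\ind\widehat A=0$. So its outer piece is an isolated solution, and by regularity its limit on $(S^3,U_2)$ lies in the interior of the interval of flat connections. By (K3), each such outer piece is completed by a signed total of $\pm1$ solutions on $(B^4,F_2)$, and by exactly one flat connection on the two disks. The orientations of the two completions are compared by excision in the ball, so the resulting sign depends only on $i$ and the parity of $\alpha$. Hence $c_i=\pm N_i$ in degree $q$, where $N_i$ counts index $0$ instantons on $I\times(Y,L_i)$ for a metric broken along $(S^3,U_2)$.

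Join this broken metric to the product metric by a path. A block over the path has index at least $-1$, whether or not it is reducible, and so lies in a parametrized moduli space of non-negative expected dimension. As in \eqref{eq:count}, a reducible neck then requires dimension at least $2$. The usual continuation argument therefore gives $N_i=1+dP_i+P_id$, where $P_i$ counts isolated solutions over the path. Now apply Lemma~\ref{lem:parity}.
\end{proof}

\subsection{Case I}

Here the positive saddle is non-orientable, so there are no limits of type (c). By Proposition~\ref{prop:vanish}, $Z$ is acyclic over every field, and hence over $\Z$. The reducible complex of the total complex is
\[
\sfR''\xrightarrow{\ \rho_0\ }\sfR\xrightarrow{\ \rho_1\ }\sfR'.
\]
Up to the signs of basis elements, these maps are the inclusion and projection determined by \eqref{eq:Q}. So this complex is acyclic too, and Lemma~\ref{lem:detect} proves Case I.

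\subsection{Case II}

Now $S_0$ is non-orientable and $S_1,S_2$ are orientable. Thus $\wt\lambda_0$ is odd and $\wt\lambda_1$ is even. In the grading of $Z$, the summand $C_2$ is unshifted, while $C_0$ and $C_1$ are shifted by one.

\begin{lemma}\label{lem:even}
$H_{\rm even}(Z\otimes\F)=0$ for every field $\F$.
\end{lemma}

\begin{proof}
Suppose a limit of type (c) starts at $\alpha\in C_i$, where $i\in\{0,1,2\}$. Its middle block lives on $S_2$. So its first block spans $2-i$ saddles and ends at a reducible. This block has $e=0$, and hence index $i-1$. Lemma~\ref{lem:degree} gives $|\alpha|=1$ if $i=2$, and $|\alpha|=0$ if $i=1$. If $i=0$ the block includes the non-orientable saddle, and again $|\alpha|=0$. In all three cases $\alpha$ is odd in $Z$. Now apply Proposition~\ref{prop:vanish}.
\end{proof}

\begin{remark}
The odd homology of $Z$ need not vanish. If $L,L',L''$ are the Hopf link, the unknot and the left-handed trefoil, then $Z$ has a single generator, of odd degree.\diamd
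\end{remark}

Apply Lemma~\ref{lem:extend} to the null sequence of Proposition~\ref{prop:null}. This gives a null sequence
\begin{equation}\label{eq:suspended}
\Sigma\wt C'\longrightarrow\wt C''\longrightarrow\wt C.
\end{equation}
Its total complex has irreducible complex $Z_\Sigma=Z\oplus u\sfR_0$. Here $Z$ is a subcomplex, and $u\sfR_0$ lies in even degree after the shift. The reducible complex is $w\sfR_0\oplus\sfR_1\oplus\sfR_2$, and its differential is the map in the next lemma.

\begin{lemma}\label{lem:tau}
The map $(\tau,\rho_1):\sfR_0\oplus\sfR_1\to\sfR_2$ is an isomorphism.
\end{lemma}

\begin{proof}
Up to signs, $\rho_1$ is the inclusion of $\cQ(L'')$ in $\cQ(L)$. Let $\theta$ be a reducible for $L'$, and let $\theta'$ be a reducible for $L$ that does not extend over $S_1$. By \eqref{eq:Q}, it is enough to show that $\langle\tau\theta,\theta'\rangle$ is $\pm1$ if $\theta$ and $\theta'$ are the limits of a flat reducible on $\overline S_2$, and $0$ otherwise. We count the ends of $\cM^2(\theta,\theta')_1$.

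As in the proof of Proposition~\ref{prop:null}, a reducible block on $T_0$ has $e(A)\ge1$. So the only possible block with $e(A)<0$ is a flat connection on $S_1$, with $e(A)=-1$. It would be preceded by a neck, because $S_0$ comes first, and followed by one, because $\theta'$ does not extend over $S_1$. Both necks would be reducible, contradicting \eqref{eq:count}. Thus all blocks have $e(A)\ge0$, and there are two kinds of ends.

The first kind has two blocks with $e(A)=0$, joined at an irreducible neck. By \eqref{eq:signs}, these ends contribute the $(\theta,\theta')$ entry of
\[
-\delta_1M_2+\Delta_1\Delta_2-M_1\delta_2=-\tau.
\]
The second kind is a single block with $e(A)=1$, broken along $(S^3,U_1)$. By Lemma~\ref{lem:blocks}(i) it is reducible. So it consists of a flat reducible on $\overline S_2$ and the instanton of (K1). Both are regular, and the stabilizer of the first acts transitively on the circle of gluing parameters. Ordinary gluing \cite[Chapter 4]{Don} shows that such a pair gives exactly one end. The signed count of all ends is zero, which proves the claim.
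\end{proof}

For any link with non-zero determinant, define
\[
E(Y,L)=\chi\big(C(Y,L)\big)-\sum_{\fo\in\cQ(L)}\Big(4\lambda(Y)+\tfrac12\,\sigma(Y,L,\fo)\Big).
\]

\begin{prop}\label{prop:dim}
In Case {\rm II}, for every field $\F$,
\[
\dim H_*(Z_\Sigma\otimes\F)=E(Y,L')+E(Y,L'')-E(Y,L).
\]
\end{prop}

\begin{proof}
Work over $\F$, and let $z+u\theta$ be a cycle in $Z_\Sigma$, with $z\in Z$. In any $\cS$-complex we have $\delta_1d+r\delta_1=0$. So the $\delta_1$-map of the total complex takes $z+u\theta$ to a cycle of the reducible complex. By Lemma~\ref{lem:tau}, this cycle lies in $\sfR_2$. But its component in $w\sfR_0$ is $w\theta$, so $\theta=0$. Thus every cycle lies in $Z$, and Lemma~\ref{lem:even} shows that $Z_\Sigma$ has no even homology. With $N=|\cQ(L')|=|\cQ(L'')|$, it follows that
\[
\dim H_*(Z_\Sigma\otimes\F)=-\chi(Z_\Sigma)=\chi(C')+\chi(C'')-\chi(C)-N.
\]
On the other hand, by \eqref{eq:Q},
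\[
\sum_{\cQ(L)}\sigma(L,\fo)-\sum_{\cQ(L')}\sigma(L',\fo)-\sum_{\cQ(L'')}\sigma(L'',\fo)
=N\big(\epsilon(L,L')-\epsilon(L'',L)\big)=-2N,
\]
and the Casson terms cancel. Combining the two displays gives the result.
\end{proof}

\subsection{Euler characteristics}

\begin{lemma}\label{lem:band}
Let $L\subset Y$ be a link with non-zero determinant and at least two components. Then $L$ belongs to a skein triple $L,L',L''$ as in Case {\rm II} of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Choose an arc that joins two different components of $L$ and misses the basepoint. For $m\in\Z$, let $L^{(m)}$ be obtained by attaching a band along the arc with $m$ half-twists. It has $|L|-1$ components. The pair $L,L^{(m)}$ begins a skein triple whose third link is $L^{(m+1)}$ or $L^{(m-1)}$.

The arc lifts to a knot in the double branched cover of $(Y,L)$, which is a rational homology sphere. The double cover of the saddle $L\to L^{(m)}$ is the trace of an integer surgery on this knot, and each half-twist changes the framing by one. For a suitable direction of twisting, there is therefore $x\in\Q$ such that the trace has rational intersection form $\langle x+m\rangle$, and $\det L^{(m)}=|x+m|\det L$. For large $m$, all three determinants are non-zero and the saddle $L\to L^{(m)}$ is positive. By Lemma~\ref{lem:signature}, the triple is in Case II.
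\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
We show that $E(Y,L)=0$ by induction on $|L|$, for all $Y$ at once. For knots this is Theorem~\ref{thm:herald}. If $|L|\ge2$, choose a triple as in Lemma~\ref{lem:band}. By induction $E(Y,L')=E(Y,L'')=0$. A dimension is non-negative, so Proposition~\ref{prop:dim} gives $E(Y,L)\le0$. The same argument in $-Y$ gives $E(-Y,L)\le0$. But every term in the definition of $E$ changes sign with the orientation of $Y$, so $E(-Y,L)=-E(Y,L)$. Hence $E(Y,L)=0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:signature} shows that the three cases are exhaustive, and Case I was proved above.

In Case II, Theorem~\ref{thm:euler} and Proposition~\ref{prop:dim} show that $Z_\Sigma$ is acyclic over every field, and hence over $\Z$. The reducible complex is acyclic by Lemma~\ref{lem:tau}. By Lemma~\ref{lem:detect}, the null sequence \eqref{eq:suspended} extends to an exact triangle.

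In Case III, the links $L,L'',L'$ form a skein triple in $-Y$. Signatures change sign, so this triple is in Case II. We obtain an exact triangle
\[
\wt C^\dagger\to\Sigma\big((\wt C'')^\dagger\big)\to(\wt C')^\dagger\to\wt C^\dagger.
\]
Its dual is an exact triangle $\wt C\to\wt C'\to\Sigma^{-1}\wt C''\to\wt C$, as required.
\end{proof}

\begin{remark}
The complexes also carry relative $\Z/4$-gradings, for which the maps in our null sequences are homogeneous. The contraction in Lemma~\ref{lem:detect} may be replaced by its component of degree $1$. So all the maps in the triangles can be chosen homogeneous modulo $4$.\diamd
\end{remark}

\end{document}
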